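\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\TV}{D_{\mathrm{TV}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\Aw}{\mathcal A^{\mathrm w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Action Bounds for Simulated Annealing:\\
A Short Proof by Clipping the Likelihood Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Jiang, Lei, Wang, and Zhang~\cite{HJL26} bound the error of finite-state
simulated annealing by the action, or the weak action, of the annealing path.
We give a short proof of their theorem with the same constants.  We clip the
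likelihood ratio inside the relative entropy to a fixed interval and
differentiate once in time.  This one computation gives the KL bound, the
total-variation bound, and their componentwise versions.  Beyond calculus, it
needs only the forward equation of the chain and Pinsker's inequality.

We also give an elementary proof of their principal application, a
polynomial-time annealing sampler for independent sets in unbalanced biregular
graphs.  A greedy count and one explicit flow replace the quoted container
lemma, the auxiliary polymer chain, and the chain decomposition of the original
argument.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To sample from a distribution $\pi$ on a finite set $\Omega$, simulated
annealing uses a path of distributions $(\pi_s)_{s\in[0,1]}$ ending at $\pi$,
together with transition matrices $P_s$ reversible with respect to $\pi_s$.  It
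makes $T$ updates on average while $s$ increases from $0$ to $1$.  The method
can succeed even when the individual chains mix slowly.

Guo, Tao, and Chen~\cite{GTC25} explained this phenomenon for Langevin dynamics
through the action of the path.  He, Jiang, Lei, Wang, and Zhang~\cite{HJL26}
developed the finite-state theory, in which the change $\partial_s\pi_s$ is
carried by a flow along the transitions of $P_s$.  The \emph{action} $\cA$ is
the least total energy of such a flow.  The \emph{weak action} $\Aw_\eps$ is the
least energy when a residual of mass $\eps$ need not be carried.  Their main
theorem bounds the sampling error by these two quantities.

Let $\nu_s$ be the law of the algorithm when the parameter equals $s$.  The
natural approach is to differentiate $\KL(\pi_s\|\nu_s)$, and this works for
exact action.  A residual, however, enters the derivative multiplied by
$\log(\pi_s/\nu_s)$, which can be very large.  The proof in~\cite{HJL26} does
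not meet this term, because it evolves bounded test functions backward in time
and recovers the divergences by duality.  This leaves a question:
\begin{quote}
\emph{Can the direct entropy computation be made to tolerate a residual?}
\end{quote}
It can, once the ratio $\pi_s/\nu_s$ is clipped.

\subsection{Algorithmic results}

\begin{theorem}[Action bounds of \cite{HJL26}, informal]
\label{thm:intro-main}
With $K=\KL(\pi_0\|\nu_0)$, the output law $\nu_1$ satisfies, for all
$\eps\geq0$,
\[
  \KL(\pi\|\nu_1)\leq K+\frac{\cA}{4T},
  \qquad
  \TV(\pi,\nu_1)\leq\eps+\sqrt{\frac12\Bigl(K+\frac{\Aw_\eps}{4T}\Bigr)}.
\]
\end{theorem}

Theorem~\ref{thm:main} gives the precise version.  To prove it, we let $u_s$ be
the ratio $\pi_s/\nu_s$ clipped to an interval $[a,b]$, and follow
\[
  F_s=\sum_x\bigl[\pi_s(x)\log u_s(x)-\nu_s(x)(u_s(x)-1)\bigr].
\]
Without clipping, this is the relative entropy.  With clipping, the usual
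estimate of the derivative survives, and the residual costs at most
$\eps\log(b/a)$.  We then choose $a$ and $b$ so that, at $s=1$, clipping moves
exactly $\eps$ of the mass of $\pi$.  The term $\eps\log(b/a)$ now appears on
both sides of the estimate and cancels.

Transitions that leave the support of the path add just one term to the
derivative.  The same computation therefore proves the componentwise theorem
of~\cite{HJL26} for mixture targets (Theorem~\ref{thm:components}).

\subsection{Application: one dominant phase}

\begin{theorem}[Biregular sampler of \cite{HJL26}, informal]
\label{thm:intro-biregular}
Fix $\delta>0$.  On $N$-vertex $(d,D)$-biregular bipartite graphs with
$D\geq(1+\delta)d$ and $D\geq D_0(\delta)$, single-site annealing produces a
uniform independent set, up to total-variation error $\tau$, in
$(N/\tau)^{O(1+1/\delta)}$ expected updates.
\end{theorem}

Theorem~\ref{thm:biregular} gives the precise version.  In a typical independent
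set, the occupied vertices on the smaller side form clusters with small
neighborhoods.  It follows that the symmetric difference of two typical
independent sets has small components.  Switching these components one at a time
gives the required flow.  Table~\ref{tab:comparison} compares the ingredients of
the old and new proofs.  We do not revisit the model-specific estimates for the
other applications in~\cite{HJL26}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.19\linewidth}
  >{\raggedright\arraybackslash}p{0.47\linewidth}
  >{\raggedright\arraybackslash}p{0.27\linewidth}@{}}
\toprule
\textbf{Step} & \textbf{In \cite{HJL26}} & \textbf{Here}\\
\midrule
Evolution & Backward and Hamilton--Jacobi equations for every test function,
  then a rescaling lemma & Derivative of one explicit function\\
Endpoints & Donsker--Varadhan formula, Hoeffding's lemma, optimization over
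  test functions & $\log z\leq z-1$ and Pinsker's inequality\\
Leaving a phase & A second run of the argument & One more term\\
\midrule
Counting clusters & Embedding in a regular graph and the container lemma
  of~\cite{JPP23} & One greedy choice\\
Bounding weak action & Path coupling for a polymer chain, chain comparisons,
  decomposition~\cite{JSTV04}, passage from a Poincar\'e inequality to a flow
  & One explicit flow\\
\bottomrule
\end{tabular}
\caption{Ingredients for Theorem~\ref{thm:intro-main} and its componentwise
version (top), and for Theorem~\ref{thm:intro-biregular} (bottom).}
\label{tab:comparison}
\end{table}

\subsection{Related work and organization}

\paragraph{Related work.}
The theorems reproved here are due to~\cite{HJL26}, and we know of no other
earlier proof of their weak-action bound or their biregular sampler.  We keep
several elementary steps from that paper: the estimates on a single edge and on
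the residual, the summation over mixture components, the bound on the
probability of one cluster, the hard-core initialization, and the idea behind
Lemma~\ref{lem:metric}.

Differentiating the relative entropy between two evolving laws is a standard
technique; see~\cite{ABV23} for diffusions and~\cite{LLLS25} for jump processes.
Clipped likelihood ratios go back to Huber's robust tests~\cite{Hub65}.  The
clipped law $\sigma$ in Proposition~\ref{prop:comparison} appears in the work of
Gour~\cite{Gou26}, who shows that it minimizes every divergence over a
total-variation ball.  Our contribution is to clip along the annealing dynamics.

The paths in Section~\ref{sec:biregular} use the switching and encoding method
of Jerrum and Sinclair~\cite{JS89}, which Dyer, Greenhill, and
M\"uller~\cite{DGM21} extended to independent sets.  The closest work is that of
Galanis and \v Stefankovi\v c~\cite{GS26}.  On random regular graphs of fixed
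degree, they route only those pairs of samples whose disagreement components are
small, and charge the other pairs to the error term of a weak Poincar\'e
inequality.  Our flow follows the same principle, with a congestion bound that
must be uniform in the degrees.  The greedy choice in Lemma~\ref{lem:count} is
the basic container argument of Sapozhenko~\cite{Sap01}.  The deeper lemma
of~\cite{JPP23} handles much weaker expansion than is present here.  Clusters on
the smaller side of an unbalanced graph were used earlier by Cannon and
Perkins~\cite{CP20}.  None of these results is invoked in our proofs.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the definitions.  Sections~\ref{sec:one-path}
and~\ref{sec:components} treat a single path and a mixture of paths, and
Section~\ref{sec:biregular} treats biregular graphs.
Appendix~\ref{sec:appendix} connects flows with the metric definition of action.

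\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and the Annealing Algorithm}

The state space $\Omega$ is finite.  For laws $\mu,\nu$ on $\Omega$, write
$\KL(\mu\|\nu)=\sum_x\mu(x)\log(\mu(x)/\nu(x))$ and
$\TV(\mu,\nu)=\frac12\|\mu-\nu\|_1=\sum_x(\mu(x)-\nu(x))_+$.  Pinsker's
inequality states that $\TV(\mu,\nu)\leq\sqrt{\KL(\mu\|\nu)/2}$.

Fix $T>0$ and transition matrices $(P_s)_{s\in[0,1]}$ that depend measurably on
$s$.  The annealing algorithm draws its initial state from a law $\nu_0$.
Whenever a unit-rate Poisson clock rings at a time $t\in[0,T]$, it takes one
step of $P_{t/T}$.  It thus makes $T$ updates in expectation.  We denote its law
at time $sT$ by $\nu_s$, so that the output law is $\nu_1$.  This curve is
absolutely continuous and satisfies the forward equation
\begin{equation}\label{eq:forward}
  \partial_s\nu_s=T(\nu_sP_s-\nu_s)\qquad\text{for almost every }s.
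\end{equation}

\subsection{Fluxes, Action, and Weak Action}

Call a path of laws $(\pi_s)_{s\in[0,1]}$ \emph{admissible} if it is absolutely
continuous in $\mathbb R^\Omega$, its support $S$ does not depend on $s$, and
the capacities $c_s(x,y)=\pi_s(x)P_s(x,y)$ are symmetric for $x,y\in S$.  Its
\emph{outward flow} is
\[
  \Lambda=\int_0^1\sum_{x\in S,\,y\notin S}\pi_s(x)P_s(x,y)\dd s.
\]
For Theorem~\ref{thm:intro-main}, the reader may take $S=\Omega$ and
$\Lambda=0$.

Let $E_s$ consist of the pairs $\{x,y\}$ of distinct states in $S$ with
$c_s(x,y)>0$.  A \emph{flux} is a measurable family of antisymmetric functions
$J_s:\Omega\times\Omega\to\mathbb R$ supported on $E_s$.  Its \emph{residual} is
\begin{equation}\label{eq:residual}
  r_s(x)=\partial_s\pi_s(x)+\sum_yJ_s(x,y),
\end{equation}
which always sums to zero.  We call $J$ an \emph{$(A,\eps)$-flux} if
\[
  \int_0^1\sum_{\{x,y\}\in E_s}\frac{J_s(x,y)^2}{c_s(x,y)}\dd s\leq A,
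  \qquad
  \frac12\int_0^1\|r_s\|_1\dd s\leq\eps.
\]
The \emph{weak action} $\Aw_\eps$ is the infimum of the numbers $A$ for which an
$(A,\eps)$-flux exists.

In~\cite{HJL26}, the \emph{action} $\cA$ of a path with full support is defined
as its integrated squared speed in a discrete Wasserstein metric $W_2$, and is
then shown to equal $\Aw_0$.  The metric plays no part in our argument.  To
cover their statement literally, we recall its definition and prove the one
inequality we need in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:metric}
A path that is absolutely continuous for $W_2$ is absolutely continuous in
$\mathbb R^\Omega$, and it satisfies $\Aw_0\leq\cA$.
\end{lemma}

\section{One-Path Annealing: A Clipped Entropy}\label{sec:one-path}

Fix an admissible path with an $(A,\eps)$-flux, and put
\[
  K=\KL(\pi_0\|\nu_0),\qquad M=K+\frac{A}{4T}.
\]
We assume $K<\infty$, since the error bounds are trivial otherwise.  The clock
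never rings with probability $e^{-T}$, so $\nu_s\geq e^{-T}\nu_0>0$ on $S$.

\subsection{The Entropy Computation}

Given $0<a<b$, let $u_s(x)$ be the point of $[a,b]$ nearest to
$\pi_s(x)/\nu_s(x)$, where the ratio is read as $0$ outside $S$.  Define
\[
  F_s=\sum_x\bigl[\pi_s(x)\log u_s(x)-\nu_s(x)(u_s(x)-1)\bigr].
\]
Both $u_s$ and $F_s$ are absolutely continuous in $s$.

\begin{lemma}[Growth of the clipped entropy]\label{lem:clipped}
We have $F_1\leq M+\eps\log(b/a)+T\Lambda(1-a/b)$.
\end{lemma}

\begin{proof}
The inequality $\log z\leq z-1$ gives
$\sum_S\pi_0\log(\nu_0u_0/\pi_0)\leq\sum_\Omega\nu_0u_0-1$, which says that
$F_0\leq K$.

Now fix a time $s$ at which all derivatives exist and \eqref{eq:forward} holds,
and drop it from the notation.  By the definition of clipping,
\begin{equation}\label{eq:clip}
  \nu(x)>\frac{\pi(x)}{u(x)}\ \Longrightarrow\ u(x)=a,
  \qquad
  \nu(x)<\frac{\pi(x)}{u(x)}\ \Longrightarrow\ u(x)=b.
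\end{equation}
A strict inequality persists at nearby times, so in either case
$\partial_su(x)=0$.  Hence the terms $(\pi/u-\nu)\,\partial_su$ in $\partial_sF$
vanish.  Also, \eqref{eq:clip} shows that
$(\nu(x)-\pi(x)/u(x))(u(x)-u(y))\leq0$ for all $x,y$.  With \eqref{eq:forward},
these two facts give
\begin{align*}
  \partial_sF
  &=\sum_x\partial_s\pi(x)\log u(x)
    +T\sum_{x,y}\nu(x)P(x,y)\bigl(u(x)-u(y)\bigr)\\
  &\leq\sum_x\partial_s\pi(x)\log u(x)
    +T\sum_{x,y}\pi(x)P(x,y)\Bigl(1-\frac{u(y)}{u(x)}\Bigr).
\end{align*}
Substitute \eqref{eq:residual} for $\partial_s\pi$ and collect terms.  An edge
$\{x,y\}\in E_s$, with $z=\log(u(y)/u(x))$, contributes
\[
  J(x,y)z-Tc(x,y)(e^z+e^{-z}-2)
  \leq J(x,y)z-Tc(x,y)z^2
  \leq\frac{J(x,y)^2}{4Tc(x,y)}.
\]
The residual contributes $\sum_xr(x)\log u(x)\leq\frac12\|r\|_1\log(b/a)$,
because its positive and negative parts have equal mass.  Finally, a pair
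$x\in S$, $y\notin S$ contributes at most $T\pi(x)P(x,y)(1-a/b)$.  Integrating
over $s\in[0,1]$ proves the lemma.
\end{proof}

\subsection{Choosing the Thresholds}

\begin{proposition}[Error bounds from a flux]\label{prop:comparison}
Put $\eta=\eps+T\Lambda$.
\begin{enumerate}
\item[(i)] If $\eps=0$, then $\KL(\pi_1\|\nu_1)\leq M+T\Lambda$.
\item[(ii)] $\TV(\pi_1,\nu_1)\leq\eta+\sqrt{M/2}$.
\item[(iii)] $\TV(\pi_1,\nu_1)\leq\TV(\pi_0,\nu_0)+\eta+\sqrt{A/(8T)}$, even
when $K=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $a\to0$ and $b\to\infty$, we have $F_1\to\KL(\pi_1\|\nu_1)$.  This proves
(i).

If $\eta=0$, then (ii) follows from (i) and Pinsker's inequality.  We may
therefore assume $0<\eta<\TV(\pi_1,\nu_1)$.  Choose $0<a<1<b$ such that
\[
  \sum_x(a\nu_1-\pi_1)_+(x)=\eta=\sum_x(\pi_1-b\nu_1)_+(x).
\]
This is possible by continuity, since both sums equal $\TV(\pi_1,\nu_1)$ at
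$a=b=1$, and they vanish at $a=0$ and for large $b$, respectively.  Then
\[
  \sigma:=\nu_1u_1=\pi_1+(a\nu_1-\pi_1)_+-(\pi_1-b\nu_1)_+
\]
is a probability law with $\TV(\pi_1,\sigma)=\eta$.  It arises from $\pi_1$ by
moving mass $\eta$ from states with $u_1=b$ to states with $u_1=a$.  Therefore
\[
  F_1=\sum_x\pi_1(x)\log u_1(x)=\KL(\sigma\|\nu_1)+\eta\log(b/a).
\]
Since $1-a/b\leq\log(b/a)$, Lemma~\ref{lem:clipped} gives
$F_1\leq M+\eta\log(b/a)$.  Thus $\KL(\sigma\|\nu_1)\leq M$, and Pinsker's
inequality with the triangle inequality proves (ii).

For (iii), apply (ii) to the algorithm started from $\pi_0$.  Changing the
initial law to $\nu_0$ changes the output by at most $\TV(\pi_0,\nu_0)$ in total
variation.
\end{proof}

The case $S=\Omega$ is the one-path theorem of \cite[Section~4]{HJL26}.

\begin{theorem}\label{thm:main}
Let $(\pi_s)_{s\in[0,1]}$ be an absolutely continuous path of strictly positive
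laws, and suppose that each $P_s$ is reversible with respect to $\pi_s$.  For
every initial law $\nu_0$, every $T>0$, and every $\eps\geq0$,
\begin{align*}
  \KL(\pi_1\|\nu_1)&\leq\KL(\pi_0\|\nu_0)+\frac{\Aw_0}{4T},\\
  \TV(\pi_1,\nu_1)&\leq\eps+
  \sqrt{\frac12\Bigl(\KL(\pi_0\|\nu_0)+\frac{\Aw_\eps}{4T}\Bigr)}.
\end{align*}
In particular, these bounds hold for paths that are absolutely continuous for
$W_2$, and $\Aw_0$ may then be replaced by $\cA$.
\end{theorem}

\begin{proof}
Apply parts (i) and (ii) of Proposition~\ref{prop:comparison} with $\Lambda=0$,
and take the infimum over fluxes.  The last assertion follows from
Lemma~\ref{lem:metric}.
\end{proof}

\section{Componentwise Annealing}\label{sec:components}

Let $(\mu_{i,s})_{s\in[0,1]}$, for $1\leq i\leq k$, be admissible paths for the
same matrices $P_s$.  Their supports may overlap.  This includes the setting of
\cite[Section~5]{HJL26}, where $\mu_{i,s}=\rho_s(\,\cdot\mid\Omega_i)$ for a
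strictly positive, absolutely continuous path $\rho_s$ with respect to which
$P_s$ is reversible.  Suppose that the $i$th path has outward flow $\Lambda_i$
and an $(A_i,\eps_i)$-flux.  Given initial laws $\nu_{i,0}$, put
$K_i=\KL(\mu_{i,0}\|\nu_{i,0})$ and $d_i=\TV(\mu_{i,0},\nu_{i,0})$, and let
\[
  e_i=\eps_i+T\Lambda_i+\min\Biggl\{
    \sqrt{\frac12\Bigl(K_i+\frac{A_i}{4T}\Bigr)},\
    d_i+\sqrt{\frac{A_i}{8T}}\Biggr\}.
\]

\begin{theorem}\label{thm:components}
Let $w,\widehat w$ be probability vectors, let $\pi=\sum_iw_i\mu_{i,1}$, and
start the algorithm from $\nu_0=\sum_i\widehat w_i\nu_{i,0}$.  Then
\[
  \TV(\pi,\nu_1)\leq\TV(w,\widehat w)
  +\sum_i\min\{w_i,\widehat w_i\}\min\{1,e_i\}.
\]
If every $\eps_i$ is zero, then also
\[
  \KL(\pi\|\nu_1)\leq\KL(w\|\widehat w)
  +\sum_iw_i\Bigl(K_i+\frac{A_i}{4T}+T\Lambda_i\Bigr).
\]
\end{theorem}

\begin{proof}
By linearity, $\nu_1=\sum_i\widehat w_i\nu_{i,1}$, where $\nu_{i,1}$ is the
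output law for the initial law $\nu_{i,0}$.  The triangle inequality and the
log-sum inequality give, respectively,
\begin{align*}
  \TV(\pi,\nu_1)&\leq\TV(w,\widehat w)
    +\sum_i\min\{w_i,\widehat w_i\}\TV(\mu_{i,1},\nu_{i,1}),\\
  \KL(\pi\|\nu_1)&\leq\KL(w\|\widehat w)+\sum_iw_i\KL(\mu_{i,1}\|\nu_{i,1}).
\end{align*}
Now apply Proposition~\ref{prop:comparison} to each path.
\end{proof}

\section{Instantiating the Bound: Unbalanced Biregular Graphs}
\label{sec:biregular}

Let $G$ be a nonempty simple bipartite graph on $N$ vertices, with sides $L$ and
$R$.  Every vertex of $L$ has degree $d\geq1$, and every vertex of $R$ has
degree $D\geq(1+\delta)d$.  Put $\kappa=\delta/(3(1+\delta))$, so that
$d/D\leq1-3\kappa$.  We assume
\begin{equation}\label{eq:large-D}
  \kappa^2D\geq12\log_2D,
\end{equation}
which holds for all $D\geq D_0(\delta)$.

The states are the independent sets of $G$.  As in \cite[Section~8.3]{HJL26},
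fix $\lambda_0\in(0,1)$, put $\mathsf B=\log(1/\lambda_0)$, and use the path
\[
  \pi_s(I)\propto\lambda_s^{|I\cap R|},\qquad
  \lambda_s=\lambda_0e^{s\mathsf B},
\]
which ends at the uniform law.  The matrix $P_s$ resamples a uniformly random
vertex from its conditional law under $\pi_s$.  Because $\lambda_s\leq1$,
deleting vertices never decreases $\pi_s$, and
\begin{equation}\label{eq:capacity}
  c_s(Z,Z\setminus\{v\})\geq\frac{\pi_s(Z)}{2N}\qquad\text{for }v\in Z.
\end{equation}

\subsection{Typical Sets Have Small Clusters}

Write $\Gamma(\gamma)$ for the neighborhood of a vertex set $\gamma$.  A
nonempty set $\gamma\subseteq R$ is \emph{linked} if it is connected when
vertices at distance two in $G$ are declared adjacent.

\begin{lemma}[Counting linked sets]\label{lem:count}
At most $N2^{(1-\kappa)g}$ linked sets $\gamma$ have $|\Gamma(\gamma)|=g$.
\end{lemma}

\begin{proof}
Given $\gamma$, choose a largest $U\subseteq\gamma$ with
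$|\Gamma(U)|\geq\kappa D|U|$.  Then
$1\leq|U|\leq k:=\lfloor g/(\kappa D)\rfloor$.  By maximality, each vertex of
$\gamma$ has fewer than $\kappa D$ neighbors outside $\Gamma(U)$.  Hence
$\gamma$ lies in the set
\[
  \widehat U=\{v\in R:\ v\text{ has more than }(1-\kappa)D
  \text{ neighbors in }\Gamma(U)\},
\]
which depends only on $U$.  At most $dg$ edges meet $\Gamma(U)$, so
$|\widehat U|\leq dg/((1-\kappa)D)\leq(1-2\kappa)g$.  Each $U$ therefore arises
from at most $2^{(1-2\kappa)g}$ sets $\gamma$.

It remains to count the sets $U$.  Every vertex of the linked set $\gamma$ is
within distance two of $U$, so $U$ is connected when vertices at distance at
most six are declared adjacent.  A tour of a spanning tree lists $U$, with
repetitions, as a sequence of $2k+1$ vertices in which consecutive terms are at
distance $0$, $2$, $4$, or $6$.  Thus $U$ is the set of positions at times
$0,6,\dots,12k$ of some walk in $G$.  By \eqref{eq:large-D}, there are at most
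$ND^{12k}\leq N2^{\kappa g}$ such walks.
\end{proof}

Fix an integer $m\geq1$.  An independent set $I$ is \emph{good} if every linked
$\gamma\subseteq I\cap R$ has $|\Gamma(\gamma)|\leq m$, and \emph{bad}
otherwise.

\begin{lemma}[Bad sets are rare]\label{lem:rare}
For every $s$, the bad sets have $\pi_s$-mass at most $N^22^{-\kappa m}$.
\end{lemma}

\begin{proof}
Fix a linked set $\gamma$, and consider the sets $I$ for which $\gamma$ is a
maximal linked subset of $I\cap R$.  Such an $I$ avoids $\Gamma(\gamma)$, and no
vertex of $I\setminus\gamma$ has a neighbor in $\Gamma(\gamma)$.  For
$W\subseteq\Gamma(\gamma)$, the set $(I\setminus\gamma)\cup W$ is therefore
independent, determines $(I,W)$, and has mass at least $\pi_s(I)$.  So these
sets $I$ have total mass at most $2^{-|\Gamma(\gamma)|}$.  Every bad set has a
maximal linked subset with $|\Gamma(\gamma)|>m$.  By Lemma~\ref{lem:count}, the
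bad mass is at most $\sum_{m<g\leq N}N2^{-\kappa g}$.
\end{proof}

\subsection{Routing Between Typical Sets}

\begin{proposition}[An explicit flux]\label{prop:flux}
The path $(\pi_s)$ has an $(A,\eps)$-flux with
\[
  A=32\,\mathsf B^2N^664^m,\qquad \eps=2\mathsf BN^32^{-\kappa m}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Disagreement components.}
Let $\cF$ consist of the vertex sets of size at most one and all subsets of the
sets $\gamma\cup\Gamma(\gamma)$, where $\gamma$ is linked and
$|\Gamma(\gamma)|\leq m$.  Counting edges gives $|\gamma|\leq|\Gamma(\gamma)|$,
so Lemma~\ref{lem:count} yields
\[
  |\cF|\leq N+1+\sum_{g=1}^mN2^g4^g\leq2N8^m.
\]
Let $I,I'$ be good, and let $C$ be a component of $G[I\triangle I']$.  We claim
that every subset of $C$ belongs to $\cF$.  We may assume $|C|\geq2$.  The
connected graph $G[C]$ has only one bipartition, so
$\{C\cap I,C\cap I'\}=\{C\cap L,C\cap R\}$.  Hence the linked set
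$\gamma=C\cap R$ lies in $I$ or in $I'$, and so $|\Gamma(\gamma)|\leq m$.  Since
$C\subseteq\gamma\cup\Gamma(\gamma)$, the claim follows.

\medskip\noindent\textbf{Step 2: Paths and their load.}
Fix an order on the vertices.  For good $I,I'$, list the components
$C_1,C_2,\dots$ of $G[I\triangle I']$ in the order of their least vertices, and
set
\[
  X_j=I\triangle(C_1\cup\dots\cup C_j),\qquad
  Y_j=I'\triangle(C_1\cup\dots\cup C_j).
\]
These sets are independent.  Indeed, every edge inside $I\cup I'$ lies in one
component, and on that component each of $X_j,Y_j$ agrees with $I$ or with $I'$.
Also $\pi_s(X_j)\pi_s(Y_j)=\pi_s(I)\pi_s(I')$.  Move from $X_{j-1}$ to $X_j$ by
deleting the vertices of $I\cap C_j$ in order and then inserting those of
$I'\cap C_j$.  This defines a path from $I$ to $I'$ that changes each vertex at
most once.

Suppose that this path uses the edge $e=\{Z,Z\setminus\{v\}\}$, where $v\in Z$,
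and let $C_j$ contain $v$.  Put $(X,Y)=(X_{j-1},Y_{j-1})$ if $v$ is being
deleted, and $(X,Y)=(X_j,Y_j)$ if it is being inserted.  In both cases
$Z\subseteq X$ and $X\setminus Z\subseteq C_j$.  For fixed $e$ there are thus at
most $|\cF|$ possible sets $X$, and each has $\pi_s(X)\leq\pi_s(Z)$.  Moreover,
$(X,Y)$ and the direction of the step determine $(I,I')$, because
$X\triangle Y=I\triangle I'$ identifies the components and $v$ identifies $j$.
Summing over the direction, $X$, and $Y$ gives
\begin{equation}\label{eq:load}
  \sum_{\text{good }(I,I')\text{ whose path uses }e}\pi_s(I)\pi_s(I')
  \leq2|\cF|\,\pi_s(Z)\leq4N8^m\pi_s(Z).
\end{equation}

\medskip\noindent\textbf{Step 3: The flux.}
Put $H(I)=|I\cap R|\leq N$, and let $\mathbf 1_I$ denote the point mass at $I$.
Differentiation gives
\[
  \partial_s\pi_s=\mathsf B\,\pi_s\,(H-\mathbb E_{\pi_s}H)
  =\sum_{I,I'}\mathsf BH(I')\pi_s(I)\pi_s(I')\,(\mathbf 1_{I'}-\mathbf 1_I).
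\]
For each ordered pair of good sets, send $\mathsf BH(I')\pi_s(I)\pi_s(I')$ units
along the path from $I$ to $I'$.  Let $J_s$ be the resulting net flow.  Its
residual is the part of the last sum in which $I$ or $I'$ is bad, so
Lemma~\ref{lem:rare} gives
$\frac12\|r_s\|_1\leq\mathsf BN\cdot2N^22^{-\kappa m}=\eps$.  By
\eqref{eq:capacity} and \eqref{eq:load},
\[
  \sum_e\frac{J_s(e)^2}{c_s(e)}
  \leq\sum_Z\sum_{v\in Z}
    \frac{\bigl(4\mathsf BN^28^m\pi_s(Z)\bigr)^2}{\pi_s(Z)/(2N)}
  \leq A.\qedhere
\]
\end{proof}

\subsection{Initialization and Sampling}

\begin{theorem}\label{thm:biregular}
Suppose that $D\geq(1+\delta)d$ and that \eqref{eq:large-D} holds.  For each
$\tau\in(0,1)$, there are $\lambda_0\in(0,1)$, an efficiently sampleable law
$\nu_0$ with full support, and $T=(N/\tau)^{O(1+1/\delta)}$ for which the
annealing algorithm satisfies $\TV(\pi_1,\nu_1)\leq\tau$.  The implied constant
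is absolute.
\end{theorem}

\begin{proof}
Take $\lambda_0=\tau/(4N)$.  Under $\pi_0$, each vertex of $R$ is occupied with
probability at most $\lambda_0$.  Conditioned on $I\cap R=\varnothing$, the set
$I$ is a uniform subset of $L$.  Hence $\pi_0$ is within $\tau/4$ of the uniform
law on subsets of $L$.

Define $\nu_0$ as follows.  With probability $1-\tau/4$, output a uniform subset
of $L$.  Otherwise draw a uniform subset of $L\cup R$ and output it, replacing
it by $\varnothing$ if it is not independent.  This law has full support, and
$\TV(\pi_0,\nu_0)\leq\tau/2$.

Apply Proposition~\ref{prop:flux} with
$m=\lceil\kappa^{-1}\log_2(8\mathsf BN^3/\tau)\rceil$, so that
$\eps\leq\tau/4$, and take $T=2A/\tau^2$.  By
Proposition~\ref{prop:comparison}(iii), the error is at most
$\tau/2+\tau/4+\tau/4=\tau$.  The bound on $T$ follows from
$\mathsf B=\log(4N/\tau)$ and
$64^m\leq64\,(8\mathsf BN^3/\tau)^{6/\kappa}$.
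\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system.

\appendix
\section{Omitted Proof: The Metric Definition of Action}\label{sec:appendix}

In \cite[Section~3]{HJL26}, one fixes a connected graph $(\Omega,E)$ and, for
each strictly positive law $\rho$, symmetric capacities $c_\rho$ that are
positive exactly on $E$.  These capacities are bounded and continuous in $\rho$,
and along the annealing path $c_{\pi_s}(x,y)=c_s(x,y)$ for $x\neq y$.  Write
\[
  L_\rho f(x)=\sum_yc_\rho(x,y)(f(x)-f(y)),\qquad
  \|f\|_\rho^2=\langle f,L_\rho f\rangle
  =\sum_{\{x,y\}\in E}c_\rho(x,y)(f(x)-f(y))^2.
\]
The distance $W_2(\mu,\mu')$ is the infimum of
$\ell=(\int_0^1\|\psi_t\|_{\rho_t}^2\dd t)^{1/2}$ over absolutely continuous
curves $(\rho_t)_{t\in[0,1]}$ of strictly positive laws from $\mu$ to $\mu'$
with $\partial_t\rho_t=L_{\rho_t}\psi_t$.  A path that is absolutely continuous
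for $W_2$ has, almost everywhere, a speed
$|\dot\pi|_s=\lim_{h\to0}W_2(\pi_s,\pi_{s+h})/|h|$.  Its action is
$\cA=\int_0^1|\dot\pi|_s^2\dd s$.

\begin{proof}[Proof of Lemma~\ref{lem:metric}]
For a curve as above and any $f:\Omega\to\mathbb R$, Cauchy--Schwarz gives
\begin{equation}\label{eq:metric}
  |\langle f,\rho_t-\rho_0\rangle|
  \leq\ell\,\sup_{t'\in[0,1]}\|f\|_{\rho_{t'}},\qquad t\in[0,1].
\end{equation}
Take $f$ to be the indicator of a state.  Since the capacities are bounded, we
get $\|\rho_t-\rho_0\|_\infty\leq C\ell$ for a constant $C$.  Hence
$\|\mu-\mu'\|_\infty\leq CW_2(\mu,\mu')$, which proves the first assertion.

Fix $s<1$ at which $\partial_s\pi_s$ and $|\dot\pi|_s$ exist.  Join $\pi_s$ to
$\pi_{s+h}$ by a curve with $\ell\leq W_2(\pi_s,\pi_{s+h})+h^2$.  By the
preceding bound, these curves converge uniformly to $\pi_s$ as $h\downarrow0$.
Divide \eqref{eq:metric} at $t=1$ by $h$.  Continuity of the capacities then
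gives
\[
  |\langle f,\partial_s\pi_s\rangle|\leq|\dot\pi|_s\,\|f\|_{\pi_s}.
\]
Since the graph is connected, $L_{\pi_s}$ is invertible on vectors with sum
zero.  Put $\psi_s=L_{\pi_s}^{-1}\partial_s\pi_s$, which is measurable in $s$.
The choice $f=\psi_s$ yields $\|\psi_s\|_{\pi_s}\leq|\dot\pi|_s$.  The flux
$J_s(x,y)=c_s(x,y)(\psi_s(y)-\psi_s(x))$ has zero residual, and
$\sum_EJ_s^2/c_s=\|\psi_s\|_{\pi_s}^2$.  Integrating gives $\Aw_0\leq\cA$.
\end{proof}

\end{document}
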